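\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{disclaimer}[thm]{Disclaimer}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\hooksymp}{\overset{s}{\hookrightarrow}}
\newcommand{\tang}[1]{\langle\mathcal{T}^{#1}\mathrm{pt}\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{Int}
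\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Stable symplectic capacities from a length--area estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Siegel's theorem that there are dimensionally stable symplectic capacities indexed by symmetric polynomials. A max-min construction and one length--area estimate replace rational symplectic field theory, and the index positivity hypothesis is removed. We also recover the upper bounds from closed curves, the Reeb orbit property, and the original computations and embedding obstructions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

\subsubsection{Stabilized embeddings}
Let $B^2(a)$ be the disc of area $a$, and put
\[
P(a_1,a_2)=B^2(a_1)\times B^2(a_2),\qquad E(a_1,a_2)=\{\pi|z_1|^2/a_1+\pi|z_2|^2/a_2\le1\}.
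\]
Write $B^4(c)=E(c,c)$ and $B^4=B^4(1)$. The stabilized embedding problem asks when there is a symplectic embedding $X\times\C^N\hooksymp X'\times\C^N$. Neither volume nor the ECH capacities apply to it, so one looks for capacities that do not change under multiplication by a large disc.

\subsubsection{Higher capacities}
Siegel \cite{Si} introduced such capacities $\g_\bb$, together with a distinguished sequence $\g_1,\g_2,\dots$. They are spectral invariants of the bar complex of an $\mathcal L_\infty$ structure on linearized contact homology. The construction assumes rational symplectic field theory (SFT) with virtual perturbations. Monotonicity uses Maurer--Cartan theory. Stabilization uses intersection theory for punctured curves and an index positivity hypothesis on the Reeb orbits.

McDuff and Siegel \cite{MS2} later replaced $\g_k$ by a max-min $\wt\g_k$ over unperturbed punctured curves, in the spirit of Gromov's width \cite[\S4.1]{Gr2}; see also \cite{CT,Mi}. This is the simplest earlier approach known to us. It still uses SFT compactness, and it yields stabilization only under an extra hypothesis on the relevant moduli spaces. They ask whether the larger family $\g_\bb$ has an analogue of the same kind.

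\subsection{Main results}

\subsubsection{Stable capacities}
As in \cite{Si}, fix a coefficient ring $\K$ and let $\overline S\K\langle\ft_1,\ft_2,\dots\rangle$ be the module of polynomials in $\ft_1,\ft_2,\dots$ without constant term. We write $\G$ for the capacities constructed here and reserve $\g$ for Siegel's. The first result is the main theorem of \cite{Si}, with the Liouville and index positivity hypotheses removed.

\begin{thm}\label{thm:b}
For each $\bb\in\overline S\K\langle\ft_1,\ft_2,\dots\rangle$ and each symplectic manifold $X$ there is a number $\G_\bb(X)\in[0,\infty]$, positive if $\bb\neq0$, such that:
\begin{itemize}
\item (scaling) $\G_\bb(X,c\omega)=c\,\G_\bb(X,\omega)$ for $c>0$.
\item (monotonicity) If $X\hooksymp X'$ and $\dim X=\dim X'$, then $\G_\bb(X)\le\G_\bb(X')$.
\item (stabilization) $\G_\bb(X\times B^2(S))=\G_\bb(X)$ for $S\ge\G_\bb(X)$, and $\G_\bb(X\times\C)=\G_\bb(X)$.
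\end{itemize}
\end{thm}

For $S>\G_\bb(X)$, monotonicity gives the same value for any sufficiently small smoothing of the corners of $X\times B^2(S)$.

Put $\G_k:=\G_{\ft_k}$. As in \cite{Si}, this is the infimum of $\G_\bb$ over all $\bb$ with linear part $\ft_k$. Let $\GW_{M,A}\tang{k-1}$ be the count, defined in \cite{MS1}, of spheres in class $A$ having contact order $k$ with a local divisor.

\begin{thm}\label{thm:k}
The capacities $\G_k$ have two further properties.
\begin{itemize}
\item (upper bounds from closed curves) Let $(M,\omega)$ be closed, connected and semipositive, with $\GW_{M,A}\tang{k-1}\ne0$. If $X\hooksymp M$ and $\dim X=\dim M$, then $\G_k(X)\le\omega(A)$.
\item (Reeb orbits) If $X$ is a Liouville domain and $\G_k(X)$ is finite, then $\G_k(X)$ is the total action of closed Reeb orbits $\gamma_1,\dots,\gamma_l$ in $\partial X$ with $\sum[\gamma_i]=0\in H_1(X)$.
\end{itemize}
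\end{thm}

The second property needs no nondegeneracy, and it holds for every $\G_\bb$.

\subsubsection{Computations and applications}
The properties above would have little content without values. The first three below are the computations stated for $\g_k$ in \cite{Si}. The fourth is the value of $\g_\bb$ on a skinny ellipsoid, as follows from \cite[\S5.5]{Si}.

\begin{thm}\label{thm:comp}
For $a\ge1$ we have:
\begin{enumerate}
\item $\G_k(B^4)=\frac{k+1}3$ for $k\equiv2\pmod 3$;
\item $\G_k(E(1,a))=k$ for $k\le a$;
\item $\G_k(P(1,a))=\min(k,a+\frac{k-1}2)$ for odd $k$;
\item $\G_\bb(E(1,a))$ is the largest value of $k_1+\dots+k_r$ over the words $\ft_{k_1}\cdots\ft_{k_r}$ occurring in $\bb$, provided that $a$ is at least this value.
\end{enumerate}
\end{thm}

The full family was introduced to detect obstructions that the sequence $\g_k$ misses. Combined with the plane curves of \cite{MS4}, our family detects all obstructions when the target is a ball.

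\begin{cor}\label{cor:sharp}
For $a\ge1$ and $N\ge1$,
\[
\inf\{c: E(1,a)\times\C^N\hooksymp B^4(c)\times\C^N\}=\sup_{\bb\neq0}\ \G_\bb(E(1,a))/\G_\bb(B^4).
\]
\end{cor}

\begin{disclaimer}
We prove the existence statements of \cite{Si} by constructing a different family, and we do not claim that $\G_\bb=\g_\bb$ in general. In particular, $\G_\bb$ depends only on which words occur in $\bb$. Semipositivity in Theorem~\ref{thm:k} is the setting in which \cite{MS1} defines the count; for other $M$ see Remark~\ref{rmk:general}. We do not treat the word length refinements, the unstable capacities $\mathfrak r_\bb$, or the Conley--Zehnder indices of the orbits $\gamma_i$.
\end{disclaimer}

\subsubsection{The method}
We start from a max-min $\cc$ over all proper genus zero curves with a local constraint. Using proper curves makes monotonicity a matter of restriction. This device appears in Hutchings \cite[\S8]{Hu}, and related work of Mikhalkin is reported in \cite{MS2}. The constraint is a version of the multidirectional tangency constraint of \cite{MS3}, which extends that of Cieliebak and Mohnke \cite{CM}.

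Stabilization consists of two inequalities. We prove $\cc(X\times B^2(S))\ge\min(\cc(X),S)$ by the classical length--area method. The opposite inequality would require curves for every almost complex structure on the product, which is why \cite{Si,MS2} need curve counts at this point. We avoid it by passing to $\sup_N\cc(X\times\C^N)$, for which it holds by definition. Thus Theorem~\ref{thm:b} uses no compactness, transversality, gluing or index theory. Moduli spaces enter only in the closed curve bound, where we use the ordinary genus zero Gromov--Witten invariants of closed manifolds.

\subsection{Outline}
In \S\ref{sec:curves} we define the max-min and prove two lower bounds for it. In \S\ref{subsec:general} we deduce Theorem~\ref{thm:b}. Theorem~\ref{thm:k} is proved in \S\ref{subsec:properties}, and the computations are in \S\ref{subsec:comp}.

\section{Curves with a local constraint}\label{sec:curves}

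\subsection{Geometric setup}
In all definitions, a manifold with boundary or corners is replaced by its interior. Fix integers $p,q\ge1$ and a symplectic manifold $(X,\omega)$ of dimension $2n\ge4$.

\begin{definition}
A \emph{test} in $X$ is a triple $T=(V,J,z)$. Here $V\Subset X$ is open, $J$ is an $\omega$-compatible almost complex structure on $X$, and $z=(z_1,\dots,z_n)$ are $J$-holomorphic coordinates centered at a point $x_0\in V$.
\end{definition}

A \emph{curve} in $V$ is a proper $J$-holomorphic map $u:\Sigma\to V$ that is nonconstant on each component, where each component of $\Sigma$ is an open subset of $\CP^1$. The set $u^{-1}(x_0)$ is compact and discrete, hence finite. For $\zeta\in u^{-1}(x_0)$, put
\[
p_\zeta=\ord_\zeta(z_1\circ u),\qquad q_\zeta=\ord_\zeta(z_2\circ u),\qquad \nu_\zeta=\min(p_\zeta/p,\ q_\zeta/q).
\]
We say that $u$ \emph{passes} $T$ if $\nu(u):=\sum_\zeta\nu_\zeta\ge1$. For example, one branch with $p_\zeta\ge p$ and $q_\zeta\ge q$ suffices. When $q=1$, the condition says that the total contact order with $\{z_1=0\}$ at $x_0$ is at least $p$.

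\begin{definition}
With the convention $\inf\varnothing=\infty$, put
\[
\mu(T)=\inf\Big\{\int_\Sigma u^*\omega: u\text{ passes }T\Big\},\qquad \cc_{p,q}(X)=\sup_T\mu(T).
\]
\end{definition}

\begin{lemma}\label{lem:formal}
The quantity $\cc_{p,q}$ satisfies scaling and monotonicity. If $X$ is an increasing union of open sets $X_i$, then $\cc_{p,q}(X)=\sup_i\cc_{p,q}(X_i)$.
\end{lemma}

\begin{proof}
Scaling $\omega$ changes neither the tests nor the curves. The number $\mu(T)$ depends only on the data over $V$. Given $X\hooksymp X'$, the restriction of $J$ to $\overline V$ extends to a compatible structure on $X'$, so every value $\mu(T)$ for $X$ also occurs for $X'$. Finally, $\overline V$ lies in some $X_i$.
\end{proof}

\subsection{Behavior under multiplication by a disc}
The next estimate is the main step. Its proof shows that a curve in the product either projects properly to the first factor or covers most of the second.

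\begin{prop}\label{prop:disc}
For all $S>0$ we have $\cc_{p,q}(X\times B^2(S))\ge\min(\cc_{p,q}(X),S)$.
\end{prop}

\begin{proof}
Let $T=(V,J,z)$ be a test in $X$, and measure lengths with $\omega(\cdot,J\cdot)$. Choose an open set $V^+\Subset X$ and $\delta>0$ such that the closed $\delta$-neighborhood of $V$ is a compact subset of $V^+$.

Fix $0<S'<S$ and $L>0$. Choose a rotation-equivariant diffeomorphism $w:\Int B^2(S)\to\C$ such that, writing $w=e^{t+i\theta}$, the area form is
\[
\frac{S'}{2\pi L}\,dt\wedge d\theta\qquad\text{on }\{0\le t\le L\}.
\]
Give the disc the complex structure $j$ for which $w$ is holomorphic. Then
\[
T'=\big(V^+\times\{|w|<e^{L+1}\},\ J\times j,\ (z,w)\big)
\]
is a test in the product. Let $u=(v,w)$, with domain $\Sigma$, pass $T'$ and have area less than $S$. Let $\Sigma_0$ be the union of those components of $v^{-1}(V)$ that meet $u^{-1}(x_0,0)$.

\smallskip
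\emph{Case 1: $|w|\le e^L$ on $\Sigma_0$.} Then $v:\Sigma_0\to V$ is proper, because $u$ is. If $v$ were constant on a component, that component would be compact, and so $w$ would be constant on it too. This is excluded. Hence $v|_{\Sigma_0}$ is a curve in $V$ with $\nu(v|_{\Sigma_0})\ge\nu(u)\ge1$, and $u$ has area at least $\mu(T)$.

\smallskip
\emph{Case 2: $|w|>e^L$ somewhere on $\Sigma_0$.} Each component of $\Sigma_0$ contains a zero of $w$. So for every $t\in[0,L]$, the level set $\Gamma_t=\{|w|=e^t\}\subset\Sigma$ contains a point $\zeta_t$ with $v(\zeta_t)\in V$. Discard the countably many $t$ for which $\Gamma_t$ contains a critical point of $w$. Near the remaining levels, $(t,\theta)$ are conformal coordinates on $\Sigma$, and $v^*\omega=|\partial_\theta v|^2\,dt\wedge d\theta$. Therefore
\[
\int_0^L\Big(\int_{\Gamma_t}|\partial_\theta v|^2\,d\theta\Big)dt\le\int_\Sigma v^*\omega<S.
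\]
Outside a set of $t$ of measure at most $2\pi S/\delta^2$, the inner integral is less than $\delta^2/2\pi$.

For such a $t$, lift the circle $\{|w|=e^t\}$ to $\Gamma_t$, starting at $\zeta_t$ and going at most once around. By Cauchy--Schwarz, the image under $v$ of any partial lift has length less than $\delta$. Since $u$ is proper, the lift stays in a compact subset of $\Sigma$, and so it continues all the way around. Thus $w(\Sigma)$ contains the whole circle. It follows that $u$ has area at least $S'(1-2\pi S/(\delta^2L))$.

\smallskip
We have shown that
\[
\mu(T')\ge\min\Big(\mu(T),\ S'\Big(1-\frac{2\pi S}{\delta^2L}\Big)\Big).
\]
Let $L\to\infty$ and $S'\to S$, and take the supremum over $T$.
\end{proof}

\subsection{A lower bound for ellipsoids}
The following is an instance of the comparison argument for generalized Lelong numbers \cite{De}.

\begin{prop}\label{prop:ell}
We have $\cc_{p,q}(E(a_1,a_2))\ge\min(pa_1,qa_2)$.
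\end{prop}

\begin{proof}
By Lemma~\ref{lem:formal} it suffices to show that $\cc_{p,q}(E(q,p))\ge pq$. Write $dd^c=\frac i{2\pi}\partial\bar\partial$, and consider the plurisubharmonic functions
\[
\psi=\log(|z_1|^{2q}+|z_2|^{2p}),\qquad \varphi=\log(1+|z_1|^2+|z_2|^2+|z_1|^{2q}+|z_2|^{2p})
\]
on $\C^2$. The form $dd^c\varphi$ is a toric K\"ahler form. Its moment image is the triangle with vertices $(0,0),(q,0),(0,p)$, minus the hypotenuse. Hence $(\C^2,dd^c\varphi)\cong\Int E(q,p)$, via $z_i\mapsto z_i\,(\pi^{-1}\partial\varphi/\partial|z_i|^2)^{1/2}$.

Fix $0<\kappa<1$, $C>\max_{\{\psi=0\}}\varphi$ and $R>C/(1-\kappa)$. Use the test with $V=\{\psi<R\}$ and the standard complex structure and coordinates. Define $\Phi=\kappa\psi$ on $\{\psi\le0\}$ and $\Phi=\max(\kappa\psi,\varphi-C)$ on $\{\psi\ge0\}$. This function is plurisubharmonic. Since $\varphi\ge\psi$, it equals $\varphi-C$ outside a compact subset of $V$.

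If $u$ passes the test, Stokes' theorem gives $\int u^*dd^c\varphi=\int dd^c(\Phi\circ u)$. The positive measure $dd^c(\Phi\circ u)$ has an atom of mass $\kappa\min(qp_\zeta,pq_\zeta)=\kappa pq\,\nu_\zeta$ at each $\zeta\in u^{-1}(0)$. So $u$ has area at least $\kappa pq$. Now let $\kappa\to1$.
\end{proof}

\section{Construction of the capacities}

\subsection{The general construction}\label{subsec:general}

\begin{definition}
For a symplectic manifold $X$ of positive dimension, put
\[
\G_{p,q}(X)=\sup_{N\ge1}\cc_{p,q}(X\times\C^N).
\]
The \emph{type} of a word $\ft_{k_1}\cdots\ft_{k_r}$ is $(p,q)=(k_1+\dots+k_r,\ r)$. Let $\G_\bb(X)$ be the maximum of $\G_{p,q}(X)$ over the types of the words occurring in $\bb$, with $\G_0=0$.
\end{definition}

In particular $\G_k=\G_{k,1}$ is defined by contact order $k$ with one local divisor. In the grading of \cite{Si}, a word of type $(p,q)$ has degree $-2(p+q)$. Correspondingly, the $(p,q)$ constraint makes spheres of Chern number $p+q$ rigid; see \eqref{eq:dim} below.

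\begin{proof}[Proof of Theorem~\ref{thm:b}]
Scaling and monotonicity follow from Lemma~\ref{lem:formal}, since $(\C^N,c\omega)\cong(\C^N,\omega)$. Apply Proposition~\ref{prop:disc} to $X\times\C^N$, and take the supremum over $N$ and over the words of $\bb$. This gives the first inequality in
\[
\min(\G_\bb(X),S)\le\G_\bb(X\times B^2(S))\le\G_\bb(X\times\C)\le\G_\bb(X).
\]
The second is monotonicity, and the third holds by definition. Both stabilization statements follow.

Finally, $X\times\C$ contains the product of a small four-ball with small discs. So $\G_{p,q}(X)>0$ by Propositions~\ref{prop:disc} and~\ref{prop:ell}.
\end{proof}

Note for later use that, by Proposition~\ref{prop:disc}, $\cc_{p,q}(X\times\C^N)$ is nondecreasing in $N$. When $\dim X\ge4$ this includes $N=0$.

\subsection{Properties}\label{subsec:properties}

\subsubsection{Reeb orbits}
Let $(Y,\lambda)$ be a Liouville domain. Write $\alpha=\lambda|_{\partial Y}$, let $R$ be its Reeb field, and put $\xi=\ker\alpha$. Fix a $d\alpha$-compatible complex structure $J_\xi$ on $\xi$, and give $\partial Y$ the metric $\alpha^2+d\alpha(\cdot,J_\xi\cdot)$. Let $\Spec(Y)$ be the set of total actions of finite collections of closed Reeb orbits whose classes sum to zero in $H_1(Y)$.

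Hofer \cite{Ho} showed that holomorphic curves of small $d\alpha$-energy produce Reeb orbits. We need this principle only on one level set, where it follows from Arzel\`a--Ascoli.

\begin{lemma}\label{lem:loops}
Let $\Gamma_1,\Gamma_2,\dots$ be finite collections of parametrized loops in $\partial Y$, each collection nullhomologous in $Y$. Write their velocities as $R+e$. If the total period of $\Gamma_i$ tends to $c<\infty$ and $\int_{\Gamma_i}|e|^2\to0$, then $c\in\Spec(Y)$. In particular, $\Spec(Y)$ is closed.
\end{lemma}

\begin{proof}
Cover $\partial Y$ by finitely many contractible open sets, each carrying a function $f$ with $df(R)=1$ and $|df|\le C$. We may assume $\int_{\Gamma_i}|e|^2\le1$. A loop $\gamma$ of period $\tau$ then has length at most $\tau+\sqrt\tau$. So there is $\tau_0>0$ such that $\gamma$ lies in one of these sets whenever $\tau\le\tau_0$. In that case $\int_\gamma df=0$ gives $\tau\le C\int_\gamma|e|$, and hence $\tau\le C^2\int_\gamma|e|^2$.

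The loops of period at most $\tau_0$ are therefore contractible, and their total period tends to zero. Discard them. The remaining loops are bounded in number, and their velocities are bounded in $L^2$. Along a subsequence they converge uniformly, together with their periods, to closed solutions of $\dot\gamma=R$. Uniform convergence preserves homology classes.
\end{proof}

Use the Liouville flow to write $\lambda=\rho\alpha$ on $(0,1]_\rho\times\partial Y\subset Y$, and extend $\rho$ by zero to the rest of $Y$.

\begin{lemma}\label{lem:spec}
If $\dim Y\ge4$ and $c=\cc_{p,q}(Y)$ is finite, then $c\in\Spec(Y)$.
\end{lemma}

\begin{proof}
Given a small $\eps>0$, choose a test $(V,J,z)$ with $\mu>c-\eps$. Choose $1-\eps<\rho_0<\rho_1<1$ with $\overline V\subset\{\rho<\rho_0\}$, and put $t=(\rho-\rho_0)/(\rho_1-\rho_0)$. Change $J$ away from $\overline V$ so that $J\partial_t=R$ and $J|_\xi=J_\xi$ for $0\le t\le1$. By the definition of $c$, some curve $u$ of area less than $c+\eps$ passes the test $(\{\rho<\rho_1\},J,z)$.

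For a regular value $t\in(0,1)$, let $\Gamma_t$ be the corresponding level set in the domain, and put $\ell(t)=\int_{\Gamma_t}u^*\alpha$. The part of $u$ below this level is compact and has area $\rho(t)\ell(t)$. It contains $u^{-1}(V)$, on which $u$ passes the original test. Hence $c-\eps<\rho(t)\ell(t)<c+\eps$, so $\ell(t)=c+O(\eps)$ uniformly in $t$. By Stokes' theorem, the nonnegative form $u^*d\alpha$ has integral $O(\eps)$ over $\{0<t<1\}$.

Since $\alpha=-dt\circ J$, the form $u^*\alpha$ is positive along $\Gamma_t$. Use it to parametrize $\Gamma_t$. The resulting loops in $\partial Y$ have total period $\ell(t)$ and velocity $R+e$ with $e\in\xi$. The tangent plane of $u$ is spanned by $R+e$ and $J(R+e)=-\partial_t+J_\xi e$, so
\[
u^*d\alpha=|e|^2\,u^*(dt\wedge\alpha).
\]
By Fubini's theorem, some regular level has $\int_{\Gamma_t}|e|^2=O(\eps)$. This level bounds in $Y$. Let $\eps\to0$ and apply Lemma~\ref{lem:loops}.
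\end{proof}

\begin{prop}\label{prop:reeb}
If $X$ is a Liouville domain and $\G_{p,q}(X)$ is finite, then $\G_{p,q}(X)\in\Spec(X)$.
\end{prop}

\begin{proof}
Choose a smooth convex function $h:[0,\infty)\to[0,\infty)$ that vanishes near $0$ and has $h(1)=1$. On the product of the completion of $X$ with $\C^N$, put
\[
H=h(\rho)+\pi|w|^2/S,\qquad Y_{N,S}=\{H\le1\}.
\]
Use the radial Liouville form on $\C^N$. The derivative of $H$ along the Liouville field is $\rho h'(\rho)+\pi|w|^2/S\ge H$. So $Y_{N,S}$ is a Liouville domain, and the action of a closed Hamiltonian orbit on its boundary is at least its period.

An orbit with $w\ne0$ has period a multiple of $S$. The orbits with $w=0$ are the Reeb orbits of $\partial X$. Since $Y_{N,S}$ deformation retracts to $X$, the sets $\Spec(Y_{N,S})$ and $\Spec(X)$ agree below $S$.

For $S>\G_{p,q}(X)$, monotonicity and Lemma~\ref{lem:spec} now give $\cc_{p,q}(Y_{N,S})\in\Spec(X)$. As $S\to\infty$, the interiors of $Y_{N,S}$ exhaust $\Int X\times\C^N$. Thus $\G_{p,q}(X)$ is a supremum of elements of the closed set $\Spec(X)$.
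\end{proof}

\subsubsection{Upper bounds from closed curves}
In this part $p$ and $q$ are coprime, and closed manifolds are connected. We first recall the standard facts that we use.

Consider a closed symplectic manifold of dimension $2n\ge4$, with coordinates $z$ centered at $x_0$. Let $J$ be generic among the compatible structures that make $z$ holomorphic on a fixed small ball. Consider simple spheres $u$ in a class $B$, with $b$ marked points $\zeta_s\in u^{-1}(x_0)$ such that $\ord_{\zeta_s}(z_i\circ u)\ge m_{s,i}\ge1$. These are regular, and modulo reparametrization they form a manifold of dimension
\begin{equation}\label{eq:dim}
2\Big(n-3+c_1(B)+b-\sum_{s,i}m_{s,i}\Big).
\end{equation}
Moreover, evaluation maps at further points on distinct simple spheres are transverse. Indeed, the linearized problem is a Cauchy--Riemann operator on the bundle whose sections are the sections of the pulled-back tangent bundle with these vanishing orders. So the usual arguments apply; see \cite[Ch.~3 and~6]{MSa} and \cite[\S6]{CM}.

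Let $c_1(A)=p+q$. A \emph{constrained sphere} is a $J$-holomorphic sphere in class $A$ with one marked point $\zeta\in u^{-1}(x_0)$ such that $p_\zeta\ge p$ and $q_\zeta\ge q$. In a semipositive manifold $M$, for generic $J$, these are regular and finite in number. Their signed count $N_{M,A}(p,q)$ is independent of choices \cite[Thm.~B]{MS3}. The case $q=1$ is the definition of $\GW_{M,A}\tang{p-1}$ in \cite{MS1}, and that count is zero by convention if $c_1(A)\ne p+1$.

We also use the following property of Gromov--Witten invariants \cite{FO,Pa}.
\begin{itemize}
\item[(GW)] Let $Q^{2n}$ be a closed symplectic manifold and let $c_1(B)=3-n$. There is a rational number $\GW_{Q,B}$, invariant under symplectic deformation, with this property. If, for some compatible $J$, the genus zero stable maps in class $B$ are finitely many regular simple spheres (possibly none), then $\GW_{Q,B}$ is their signed count.
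\end{itemize}

\begin{prop}\label{prop:closed}
If $M$ is closed and semipositive, $\dim M\ge4$, and $N_{M,A}(p,q)\neq0$, then $\G_{p,q}(M)\le\omega(A)$.
\end{prop}

The product of $M$ with a torus need not be semipositive. We therefore turn the constraint into a homology class on a blowup, where (GW) applies. Blowups are used to encode tangencies in \cite{Ga} and cusps in \cite{MS3}. We begin with a dimension count, similar to the one in \cite{MS3}.

\begin{lemma}\label{lem:count}
Let $J$ be generic, and suppose that all $J$-spheres of area at most $\omega(A)$ have $c_1\ge0$. Let $u$ be a connected nodal genus zero $J$-curve in class $A$. Let $Z$ be a set of preimages of $x_0$ on the nonconstant components, with $\sum_{\zeta\in Z}\nu_\zeta\ge1$. If $n=2$, assume that $Z$ has at most one point on each component.

Then $u$ has just one nonconstant component. It is simple and passes through $x_0$ once, with vanishing orders exactly $(p,q,1,\dots,1)$.
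\end{lemma}

\begin{proof}
By \eqref{eq:dim}, a simple sphere with $b\ge1$ chosen preimages of $x_0$ satisfies
\[
c_1\ge\sum_\zeta(p_\zeta+q_\zeta)+(b-1)(n-3).
\]
In our situation the last term is nonnegative. The inequality $c_1\ge\sum(p_\zeta+q_\zeta)$ passes to branched covers, because the ramification indices in a fiber add up to the degree. Summing over the components,
\[
p+q=c_1(A)\ge\sum_{\zeta\in Z}(p_\zeta+q_\zeta)\ge(p+q)\sum_{\zeta\in Z}\nu_\zeta\ge p+q.
\]
So equality holds throughout, and $(p_\zeta,q_\zeta)=\nu_\zeta(p,q)$ for $\zeta\in Z$. By coprimality each $\nu_\zeta$ is an integer. Hence $Z$ is one point $\zeta$, with orders $(p,q)$.

Let $u_0$ be the component containing $\zeta$. Its ramification index at $\zeta$ over the underlying simple sphere divides $p$ and $q$, so it is $1$. That simple sphere therefore has $c_1\ge p+q$. It follows that $u_0$ is simple with $c_1=p+q$, and that all other components have $c_1=0$. A higher vanishing order, or a second passage through $x_0$, would make \eqref{eq:dim} negative.

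Finally, $u_0$ is rigid, while simple spheres with $c_1=0$ sweep out a set of codimension at least four. By transversality they miss $u_0$. Since $u$ is connected, it has no other nonconstant component.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
A test in $M\times\C^N$ can be transplanted to $W=M\times\mathbb T^{2N}$, for a sufficiently large square torus. So it suffices to find, for every compatible $J$ on $W$ and all $J$-holomorphic coordinates $z$, a nodal genus zero $J$-curve in class $A$ with $\nu\ge1$. Its nonconstant components, restricted over $V$, then pass the test.

\smallskip
\emph{Step 1: the count near a product structure.}
Let $J_M$ be generic on $M$. All $J_M$-spheres have $c_1\ge0$ by semipositivity. Let $J_0$ be the product of $J_M$ with the standard structure on the torus, and extend the coordinates on $M$ by flat ones. Every $J_0$-sphere lies in a slice $M\times\{\mathrm{pt}\}$, so $J_0$ and $J_M$ have the same constrained spheres. They remain regular with the same signs, because the new summands of the linearized operator are $\bar\partial$ on $\mathcal O(-1)$.

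Take generic $J_i\to J_0$, equal to $J_0$ on a fixed neighborhood of $x_0$. By Gromov compactness, for large $i$ all $J_i$-spheres of area at most $\omega(A)$ have $c_1\ge0$. Let $u$ be a stable limit of constrained $J_i$-spheres $u_i$. It lies in the slice through $x_0$.

If the marked point of $u$ lies on a nonconstant component, let $Z$ consist of that point. Otherwise, take the maximal connected constant subcurve containing it, and let $Z$ consist of the points at which nonconstant components are attached to this subcurve. The domain is a tree, so $Z$ has at most one point on each component.

We claim that $\sum_Z\nu_\zeta\ge1$; compare \cite[Lem.~7.2]{CM} and \cite[Prop.~C]{MS3}. Only the second case needs proof. For generic $\kappa\in\C$, the function $f=z_1^q+\kappa z_2^p$ vanishes along $u$ to order exactly $pq\,\nu_\zeta$ at each $\zeta\in Z$. These orders are finite by \eqref{eq:dim}. Small circles around the points of $Z$ correspond, for large $i$, to the boundary of a region in the domain of $u_i$. This region contains the marked point and maps into the chart. Since $f\circ u_i$ vanishes to order at least $pq$ at the marked point, the argument principle proves the claim.

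By Lemma~\ref{lem:count} in $M$, the limit has one nonconstant component. By stability it has no constant ones, so it is a constrained $J_0$-sphere. The implicit function theorem now shows that, for large $i$, the signed count of constrained $J_i$-spheres is $N_{M,A}(p,q)$. Fix such a structure $J'=J_i$.

\smallskip
\emph{Step 2: the blowup.}
From now on $2n=\dim W\ge6$. Subdivide the fan of $\C^n$ along the ray through $m=(p,q,1,\dots,1)$. Refine the result to a smooth fan by further star subdivisions, leaving the proper faces of the orthant intact \cite[Thm.~11.1.9]{CLS}. For any pair $(J,z)$, this defines a modification $\pi:\wt W\to W$ that is a diffeomorphism away from $x_0$. The structure $J$ lifts. Since $\pi$ is projective over the chart, the lift is compatible with a symplectic form that is a small perturbation of $\pi^*\omega$.

The fiber $\pi^{-1}(x_0)$ is a union of toric divisors $E_0,E_1,\dots$, where $E_0$ corresponds to $m$. Let $\wt A$ be the class with
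\[
\pi_*\wt A=A,\qquad E_0\cdot\wt A=1,\qquad E_j\cdot\wt A=0\quad(j\ne0).
\]
Then $c_1(\wt A)=c_1(A)-(\sum m_i-1)=3-n$.

Any two pairs $(J,z)$ can be joined by a path. To see this, move the center by a Hamiltonian isotopy, linearize $z$ by rescaling in a Darboux chart, and use that the linear charts inducing compatible complex structures form a connected set. So $\GW_{\wt W,\wt A}$ does not depend on $(J,z)$.

We claim that $\nu(\pi\circ\wt u)\ge1$ for every stable map $\wt u$ in class $\wt A$. The ideal $(z_1^q,z_2^p,z_3^{pq},\dots,z_n^{pq})$ pulls back to $\mathcal O(-F)$, where $F$ is a combination of the $E_j$ in which $E_0$ has coefficient $pq$. Thus $F\cdot\wt A=pq$. The bundle $\mathcal O(-F)$ is generated by sections near $\pi^{-1}(x_0)$, so components inside that fiber meet $F$ nonpositively. Any other component meets $F$ at a point $\zeta$ with multiplicity equal to the order of the ideal there, which is at most $pq\,\nu_\zeta$. Summing proves the claim.

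\smallskip
\emph{Step 3: the invariant of the blowup.}
By Step 2 and (GW), it remains to show that $\GW_{\wt W,\wt A}\ne0$. We compute it with $J'$.

Let $\wt u$ be a genus zero stable map in class $\wt A$. By Step 2 and Lemma~\ref{lem:count} in $W$, the only nonconstant component of $\pi\circ\wt u$ is a constrained sphere $u$. It passes through $x_0$ once, at $\zeta$, with orders exactly $m$. Its proper transform meets $E_0$ once, transversely, in the open torus orbit, and misses the other $E_j$. So the proper transform already has class $\wt A$. The rest of $\wt u$ has area zero and is absent by stability. Conversely, Lemma~\ref{lem:count} shows that every constrained sphere lifts in this way.

Near the open orbit of $E_0$, the holomorphic vector fields tangent to $E_0$ are freely generated by the lifts of $z_i\partial_{z_i}$. Hence $d\pi$ identifies the sections of $\wt u^*T\wt W$ tangent to $E_0$ at $\zeta$ with the sections of $u^*TW$ whose $i$th component vanishes to order at least $m_i$ at $\zeta$. It intertwines the linearized operators. Since $\wt u$ is transverse to $E_0$, the tangency condition only fixes the position of $\zeta$ in the domain. So $\wt u$ is regular and has the same sign as $u$. Therefore $\GW_{\wt W,\wt A}=N_{M,A}(p,q)\ne0$.
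\end{proof}

\begin{remark}\label{rmk:general}
Step 2 does not use semipositivity. For any closed $M$, it gives $\G_{p,q}(M)\le\omega(A)$ provided that $\GW_{\wt W,\wt A}\ne0$ for infinitely many $N$. By Step 3, this condition extends the nonvanishing of the local tangency count to arbitrary $M$.
\end{remark}

Let $S^2(a)$ be the sphere of area $a$. By Gromov \cite{Gr1}, for every compatible $J$ on $S^2(a)\times\mathbb T^{2N}$ there is a $J$-sphere of area $a$ through each point. Taking $\max(p,q)$ copies of it gives
\begin{equation}\label{eq:sphere}
\G_{p,q}(B^2(a))\le\G_{p,q}(S^2(a))\le a\max(p,q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
The Reeb orbit property is Proposition~\ref{prop:reeb}. For $\dim M\ge4$, the upper bound follows from monotonicity and Proposition~\ref{prop:closed} with $(p,q)=(k,1)$. If $M$ is a surface, a nonzero count forces $M=S^2$ and $A=d[S^2]$ with $2d-1=k\le d$. Then $k=d=1$, and \eqref{eq:sphere} applies.
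\end{proof}

\subsection{Computations and applications}\label{subsec:comp}
We use two nonvanishing results from \cite[Cor.~4.1.3 and Ex.~5.1.4]{MS1}:
\begin{equation}\label{eq:nonzero}
\GW_{\CP^2,d[L]}\tang{3d-2}\ne0,\qquad \GW_{\CP^1\times\CP^1,d[L_1]+[L_2]}\tang{2d}\ne0\qquad(d\ge1).
\end{equation}
We also use two explicit folding embeddings. The first is due to Hind \cite{Hi}. The second, valid for $y\ge1$ and odd $k\ge2y-1$, is the constructive half of \cite[Thm.~1.3]{CGHS}:
\begin{align}
E(1,k)\times\C&\hooksymp B^4(c)\times\C&&\text{for }c>\tfrac{3k}{k+1},\label{eq:fold1}\\
E(1,k)\times\C&\hooksymp P(c,cy)\times\C&&\text{for }c>\tfrac{2k}{k+2y-1}.\label{eq:fold2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The type of a word satisfies $p\ge q$. Both $E(1,a)$ and $P(1,a)$ lie in $B^2(1)\times\C$. So \eqref{eq:sphere} and stabilization bound $\G_{p,q}$ of either domain by $p$. For $a\ge p$, Proposition~\ref{prop:ell} gives $\G_{p,q}(E(1,a))\ge p$. This proves (2) and (4).

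For (1), write $k=3d-1$. The interior of $B^4$ embeds in $\CP^2$ with lines of area $1$, so $\G_k(B^4)\le d$ by \eqref{eq:nonzero}. Applying $\G_k$ to \eqref{eq:fold1} and using (2) gives $k\le\frac{3k}{k+1}\G_k(B^4)$, which is the reverse inequality.

For (3), write $k=2d+1$. We already have the upper bound $k$, which suffices when $d=0$. The interior of $P(1,a)$ embeds in $S^2(1)\times S^2(a)$, so \eqref{eq:nonzero} gives the upper bound $a+d$ for $d\ge1$. For the lower bound, apply $\G_k$ to \eqref{eq:fold2} with $y=\min(a,d+1)$:
\[
\G_k(P(1,a))\ge\G_k(P(1,y))\ge y+d=\min(a+d,k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
By Theorem~\ref{thm:b}, the left side is at least the right side. For the converse, let $F_j$ be the Fibonacci numbers and $\tau$ the golden ratio. Consider coprime $p>q$ with $p+q=3d$, such that either $p/q>\tau^4$ or $(p,q)=(F_{j+4},F_j)$ for some odd $j\ge-1$.

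For these pairs $N_{\CP^2,d[L]}(p,q)\ne0$. If $q=1$, this is \eqref{eq:nonzero}. If $q>1$, there is a rational plane curve of degree $d$ with a $(p,q)$ cusp \cite[Thm.~B]{MS4}, and such a curve makes the count positive \cite[Thm.~E and Cor.~F]{MS3}.

The word $\bb=\ft_1^{q-1}\ft_{p-q+1}$ has type $(p,q)$. Propositions~\ref{prop:ell} and~\ref{prop:closed} give
\[
\G_\bb(E(1,a))/\G_\bb(B^4)\ge\min(p,qa)/d.
\]
For the Fibonacci pairs, these functions of $a$ are the steps of the Fibonacci staircase on $[1,\tau^4)$. The other ratios $p/q$ are dense in $[\tau^4,\infty)$, and letting $p/q\to a$ gives the bound $3a/(a+1)$ there. By \cite[Thm.~A]{MS4}, the left side of the corollary equals the staircase for $a<\tau^4$ and equals $3a/(a+1)$ for $a\ge\tau^4$.
\end{proof}

For example, $\bb=\ft_1\ft_{12}$ gives $\G_\bb(E(1,13/2))\ge13$ and $\G_\bb(B^4(c))\le5c$. This is the obstruction $c\ge13/5$ used in \cite[\S6.3]{Si} to show that the full family is stronger than the sequence $\g_k$.

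\end{document}
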